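\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\def\vfi{\varphi}
\def\dd{\,\mathrm{d}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\TV}{TV}

\title{Universality and rigidity for singular limits of convex gradient flows on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which evolutions arise as singular limits of gradient flows of convex functionals on varying Hilbert spaces. They are characterized by quadratic inequalities and include every semigroup of contractions. The main step is a dilation theorem: a smooth, strictly contracting flow on a bounded set is exactly an orthogonal projection of a convex gradient flow. On the other hand, a limit semigroup is a gradient flow if the energy is $o(\log\frac1t)$ near the initial time, and this threshold is sharp. For energies vanishing at the origin, Mosco convergence is equivalent to the existence of a limit without memory. Finally, every Markov semigroup on a torus of dimension at least two, incompressible transport included, is a limit of the time-rescaled total variation flow with data perturbed on sets of vanishing measure.
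\end{abstract}

\noindent{\bf Key words:} gradient flows, Mosco convergence, connecting operators, dilation, memory effects, total variation flow.

\medskip\noindent
{\bf 2020 Mathematics Subject Classification.} Primary: 47H20, Secondary: 35B25, 35K67, 49J45

\section{Introduction}

Thin domains, boundary layers and fine graphs lead to sequences of problems
\begin{equation}\label{gf}
u^\eps_t\in-\partial\cE_\eps(u^\eps)\quad\text{in }X_\eps,
\end{equation}
in which both the convex energy $\cE_\eps$ and the Hilbert space $X_\eps$ vary. Giga, {\L}asica and Rybka \cite{GLR} observe the solutions through linear \emph{connecting operators} $L_\eps\colon X_\eps\to X_0$. They prove that if $\cE_\eps$ Mosco-converge to $\cE_0$ along $L_\eps$, then $L_\eps u^\eps$ converge to a trajectory of the gradient flow of $\cE_0$. Related frameworks are developed in \cite{KS,MvG}.

This sufficient condition leaves two questions open. What can the limit of $L_\eps u^\eps$ be when the condition fails? And how far is the condition from being necessary? Both belong to the problem, going back to De Giorgi, of relating limits of gradient flows to limits of energies, see \cite{Ser,Mie}.

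For quadratic energies the answers are known. The limit consists of symmetric operators, but it may lose the semigroup property, which is the memory effect of Tartar \cite{Tar}. Chill and ter Elst \cite{CtE} showed that weak convergence to a self-adjoint semigroup is automatically strong. Since subdifferentials are closed under graph convergence \cite{Att}, one might expect that limits of general convex flows also retain some symmetry. They do not. We prove the following.

\begin{itemize}
\item The limits of \eqref{gf} are exactly the evolutions satisfying an explicit family of quadratic inequalities (Theorem \ref{thm:char}). A semigroup is a limit if and only if it consists of contractions. Thus the wave and Schr\"odinger equations are singular limits of convex gradient flows.
\item The flow of a smooth, strongly monotone vector field on a ball is exactly a projection of a single convex gradient flow (Theorem \ref{thm:dil}). Consequently, even in a fixed Hilbert space, the weak $\Gamma$-limit of the energies and the weak limit of the flows can be prescribed independently (Corollary \ref{cor:indep}).
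\item A limit semigroup is a gradient flow as soon as the energy along one trajectory is $o(\log\frac1t)$ as $t\to0^+$. This fails for $O(\log\frac1t)$ (Theorem \ref{thm:log}).
\item If $\cE_\eps(0)=0$, as in all the examples of \cite{GLR}, then Mosco convergence to a densely defined energy holds if and only if the flows have a weak limit on $X_0$ which is a semigroup (Theorem \ref{thm:mosco}).
\end{itemize}

The loss of gradient structure does not require artificial energies. Let $S$ be the total variation flow on $\bT^n$, $n\ge2$, and let $T$ be any Markov semigroup on $L^2(\bT^n)$, for instance the solution operator of $u_t+v\cdot\nabla u=0$ with a Lipschitz, divergence-free $v$. In Theorem \ref{thm:tv} we construct numbers $\lambda_k$ and functions $b_k$, vanishing outside sets $N_k$ with $|N_k|\to0$, such that
\[
\|S(\lambda_kt)(u_0+b_k)-T(t)u_0\|_{L^2(\bT^n\setminus N_k)}\to0\qquad\text{for every }u_0\in L^2(\bT^n),
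\]
locally uniformly in $t\ge0$. The perturbations $b_k$ do not depend on $u_0$. No other linear semigroups arise in this way.

Let us compare these results with earlier work. In a fixed space and under a normalization, Mosco convergence is equivalent to \emph{strong} convergence of the flows to a given gradient flow \cite{Att}. Muratori and Savar\'e \cite{MS} have recently extended this theory to metric spaces. In Theorem \ref{thm:mosco} we assume only weak convergence and no structure of the limit beyond the semigroup law. That theorem is a nonlinear counterpart of \cite{CtE}.

Theorem \ref{thm:dil} is close in spirit to the dilation theorem of Sz.-Nagy and to Tao's universality results for potential wells \cite{Tao}. Durand-Cartagena and Lemenant \cite{DL} realize a single strongly self-contracted curve as a convex gradient trajectory, whereas we realize a whole flow. In \cite{BCF} a system with a strict Lyapunov function is made a gradient system by changing the metric, while here the metric is flat and the energy convex. Techniques borrowed from elsewhere are credited where they are used.

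Two limitations should be stated. In Theorem \ref{thm:char} the unobserved part of $u^\eps$ may be unbounded as $\eps\to0^+$. This is unavoidable in general (Remark \ref{rem:bdd}), and we do not describe exactly the limits of bounded trajectories, although Theorem \ref{thm:dil} supplies many. For the total variation flow we classify only the linear limits.

The abstract results are stated in Section \ref{sec2} and proved in Sections \ref{sec3}--\ref{sec5}. Section \ref{sec6} treats the total variation flow.

\section{An abstract description of singular limits}\label{sec2}

All Hilbert spaces are real, and $\eps$ runs through a sequence tending to $0$. An \emph{energy} is a proper, convex, lower semicontinuous functional $\cE\colon X\to[0,\infty]$. Its gradient flow $S$ is a semigroup of contractions (that is, $1$-Lipschitz maps) on $\overline{D(\cE)}$. By \cite[Chapter III]{Bre}, along a trajectory $u$ the speed $\|u_t\|$ is nonincreasing, $u(t)\in D(\partial\cE)$ for $t>0$, and
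\begin{gather}
\cE(u(s))-\cE(u(t))=\int_s^t\|u_t\|^2,\label{edi}\\
(t-s)\big(\cE(u(t))-\cE(w)\big)\le\tfrac12\|u(s)-w\|^2-\tfrac12\|u(t)-w\|^2\label{evi}
\end{gather}
for $0\le s<t$ and $w\in D(\cE)$.

We use the language of \cite{GLR}. The bounded linear operators $L_\eps\colon X_\eps\to X_0$ are always assumed to satisfy $\limsup\|L_\eps\|\le1$. A sequence $w^\eps\in X_\eps$ converges to $w$ \emph{strongly along} $L_\eps$ if $L_\eps w^\eps\to w$ and $\|w^\eps\|\to\|w\|$. It converges \emph{weakly along} $L_\eps$ if it is bounded and $L_\eps w^\eps\rightharpoonup w$. In the latter case, expanding the square gives
\begin{equation}\label{adj}
\limsup\|w^\eps-L_\eps^*z\|^2\le\limsup\|w^\eps\|^2-2(w,z)+\|z\|^2\qquad\text{for }z\in X_0.
\end{equation}
Hence strong convergence implies $\|w^\eps-L^*_\eps w\|\to0$. It follows that strong convergence is preserved by linear combinations, and that the inner product of a strongly and a weakly convergent sequence converges to the inner product of the limits.

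Energies $\cE_\eps$ \emph{Mosco-converge to $\cE_0$ along} $L_\eps$ if
\begin{enumerate}[label=(M\arabic*)]
\item $\liminf\cE_\eps(w^\eps)\ge\cE_0(w)$ whenever $w^\eps\to w$ weakly along $L_\eps$,
\item each $w\in D(\cE_0)$ is the strong limit along $L_\eps$ of some $w^\eps$ with $\cE_\eps(w^\eps)\to\cE_0(w)$.
\end{enumerate}
Suppose this holds and every point of $X_0$ is a weak limit of some $L_\eps w^\eps$. Then \cite[Theorem 2.9]{GLR} states that $S_\eps(t)x^\eps\to S_0(t)x$ strongly along $L_\eps$, locally uniformly in $t$, whenever $x^\eps\in\overline{D(\cE_\eps)}$ converge strongly to $x\in\overline{D(\cE_0)}$. For $L_\eps=\mathrm{id}$ this is the classical theorem of \cite{Att}.

\begin{definition}\label{def:lim}
An \emph{evolution} on $\cC\subset X_0$ is a family of maps $T(t)\colon\cC\to X_0$, $t\ge0$, such that $T(0)x=x$ and $t\mapsto T(t)x$ is continuous. It is a \emph{semigroup} if $T(t)\cC\subset\cC$ and $T(t+s)=T(t)T(s)$.

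We say that $T$ is the \emph{limit of $S_\eps$ along} $L_\eps$ if every $x\in\cC$ is the strong limit along $L_\eps$ of some $x^\eps\in\overline{D(\cE_\eps)}$, and
\[
L_\eps S_\eps(t)x^\eps\rightharpoonup T(t)x\qquad\text{for all }t\ge0.
\]
We call $T$ a \emph{singular limit} if this holds for some $X_\eps$, $L_\eps$, $\cE_\eps$.
\end{definition}

The limit does not depend on the choice of $x^\eps$, and each $T(t)$ is a contraction.

A \emph{graph form} is an expression $R(z)=\sum_{a<b}w_{ab}\|z_a-z_b\|^2$ with weights $w_{ab}\ge0$, where $z=(z_1,\dots,z_n)$ is a tuple in a Hilbert space. We write $R\ge R'$ if the inequality holds for real tuples. Maps act on tuples entrywise. The projection of a product space onto its first factor is denoted by $P$.

\begin{theorem}\label{thm:char}
For an evolution $T$ on a subset $\cC$ of a separable Hilbert space $X_0$, the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
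\item $T$ is a singular limit.
\item For all $x\in\cC^n$, all times $0=t_0<\dots<t_k$ and all graph forms $R_1\ge\dots\ge R_k$,
\begin{equation}\label{ineq}
\sum_{j=1}^k\big[R_j(T(t_j)x)-R_j(T(t_{j-1})x)\big]\le0.
\end{equation}
\item There are finite energies $\cE_\eps$ with Lipschitz gradients on $X_0\times\bR^{N(\eps)}$ such that, for every $x\in\cC$, $PS_\eps(t)(x,0)\to T(t)x$ in norm, locally uniformly in $t$.
\end{enumerate}
In particular, a semigroup is a singular limit if and only if it consists of contractions.
\end{theorem}

The last statement follows because, for a semigroup of contractions, every term in \eqref{ineq} is nonpositive. For evolutions with memory, \eqref{ineq} says more than contractivity. For example, no singular limit on $\bR$ has $T(1)x=|x|$ and $T(2)x=x$: take the points $-1,0,1$ and the forms $R_1=2(z_1-z_2)^2+2(z_2-z_3)^2$, $R_2=(z_1-z_3)^2$.

For a map on a set $K$, let $\|\cdot\|_{\Lip}$ be the sum of the supremum norm and the Lipschitz constant.

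\begin{theorem}\label{thm:dil}
Let $K$ be a bounded subset of a Hilbert space $X$. Let $u\colon[0,\infty[\,\times K\to X$ be smooth in $t$, with $u(0,x)=x$. Assume that for some $m>0$ and some continuous $\mu>0$,
\begin{equation}\label{hyp}
\|\partial_t^ju(t,\cdot)\|_{\Lip}\le C_je^{-mt}\quad(j\ge0),\qquad
\partial_t\|u(t,x)-u(t,y)\|^2\le-\mu(t)\|x-y\|^2.
\end{equation}
Let $\vfi$ be any energy on $X$ that is bounded on bounded sets, with $\vfi(0)=0$ and $\vfi(x)\ge c_0\|x\|^2$ for some $c_0>0$.

Then there exist a Hilbert space $Y$, separable if $X$ is, a point $b\in Y$ and an energy $\cE$ on $X\times Y$ such that $\cE(x,y)\ge\cE(x,0)=\vfi(x)$ for all $(x,y)$, $K\times\{b\}\subset\overline{D(\cE)}$, and
\[
PS(t)(x,b)=u(t,x)\qquad\text{for all }x\in K,\ t\ge0.
\]
Moreover, $\cE(S(t)(x,b))\le C\log\frac1t$ for $x\in K$ and $0<t\le\frac12$.
\end{theorem}

\begin{corollary}\label{cor:indep}
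Let $A\colon X\to X$ be smooth, with each derivative bounded on bounded sets. Assume that $A0=0$ and $(Ax-Ay,x-y)\ge m\|x-y\|^2$ with $m>0$. Let $T$ be the flow of $u_t=-Au$ on a closed ball $K$ centered at $0$, and let $\vfi$ be as above.

Then there are energies $\cE_k$ on one Hilbert space $X\times H$ that Mosco-converge to $\vfi\circ P$ in the classical sense, and points $b_k\rightharpoonup0$ in $H$, such that
\[
S_k(t)(x,b_k)\rightharpoonup(T(t)x,0)\qquad\text{for all }x\in K,\ t\ge0.
\]
\end{corollary}

After translation by $b_k$, the energies $\Gamma$-converge to $\vfi\circ P$ with respect to weak convergence, while their trajectories from the fixed points $(x,0)$ converge weakly to those of the unrelated field $A$.

\begin{remark}\label{rem:bdd}\rm
By \eqref{edi} and \eqref{evi} with $s=0$, $w=u(2t)$, every gradient trajectory satisfies $\|u_t(r)\|\le\|u(2t)-u(0)\|/t$ for $r\ge2t$. So if $S_\eps(t)x^\eps$ stays bounded as $\eps\to0^+$ for each $t$, then $T(\cdot)x$ is locally Lipschitz on $]0,\infty[$. This fails for the wave equation with rough data.
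\end{remark}

The last two theorems show when the gradient structure survives.

\begin{theorem}\label{thm:log}
Let a semigroup $T$ on a closed convex set $\cC\subset X_0$ be the limit of $S_\eps$ along $L_\eps$. Suppose that for one point $y\in\cC$,
\begin{equation}\label{sublog}
\limsup_{\eps\to0^+}\cE_\eps(S_\eps(t)y^\eps)=o\big(\log\tfrac1t\big)\qquad\text{as }t\to0^+.
\end{equation}
Then $T$ is the gradient flow of a convex, lower semicontinuous functional $X_0\to\,]-\infty,\infty]$. The statement is false with $O$ in place of $o$, already for $X_0=\bR^2$.
\end{theorem}

\begin{theorem}\label{thm:mosco}
Assume that $\cE_\eps(0)=0$ for all $\eps$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cE_\eps$ Mosco-converge along $L_\eps$ to an energy $\cE_0$ with dense domain.
\item $S_\eps$ have a limit $T$ along $L_\eps$ on all of $X_0$, and $T$ is a semigroup.
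\end{enumerate}
In this case $T=S_0$, and the convergence is strong along $L_\eps$ and locally uniform in time.
\end{theorem}

\section{Proof of the dilation theorem}\label{sec3}

We add to $u$ two kinds of hidden components. The first are small, fast spirals, reminiscent of those of Nash \cite{Nash}, which cancel the failure of $u_t$ to be a gradient at each fixed time. The second is a scalar clock, which makes different times compatible with one convex energy.

Put $\kappa=m/4$, $\sigma(t)=e^{-2\kappa t}$ and $\rho=(\sigma/(1-\sigma))^{1/2}$. Then
\begin{equation}\label{rho}
\rho'=-\kappa\rho(1+\rho^2),\qquad\sigma=\frac{\rho^2}{1+\rho^2}.
\end{equation}
We call a map $W$ from $]0,\infty[\,\times K$ to a Hilbert space \emph{admissible} if it is $C^2$ in $t$ and, for some $M$,
\[
\|W_t(t,\cdot)\|_{\Lip}\le M\rho(t),\qquad\|W_{tt}(t,x)\|\le M|\rho'(t)|.
\]
By \eqref{hyp}, $u$ is admissible. For admissible $W$ we set
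\begin{gather*}
F_W(t,x)=\int_t^\infty\|W_t(r,x)\|^2\dd r,\\
G_W(t,x;s,y)=F_W(s,y)-F_W(t,x)+\big(W_t(t,x),W(s,y)-W(t,x)\big).
\end{gather*}
Both quantities are additive with respect to orthogonal components of $W$. The inequality $G_W\ge0$ is the subgradient inequality for an energy that equals $F_W$ along $W$ and has subgradient $-W_t$ there.

\begin{lemma}\label{lem:spiral}
There is an admissible map $W=(u,V)$, with $V\to0$ as $t\to0^+$ and as $t\to\infty$, such that for some $c>0$,
\begin{equation}\label{margin}
G_W(t,x;t,y)\ge c\,\sigma(t)\|x-y\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We suppress the argument $t$. For any admissible $W$,
\begin{equation}\label{split}
G_W(t,x;t,y)=-\tfrac14\partial_t\|W(x)-W(y)\|^2+B_W(x,y),
\end{equation}
where
\[
B_W(x,y)=F_W(y)-F_W(x)+\tfrac12\big(W_t(x)+W_t(y),W(y)-W(x)\big).
\]
We will choose $V$ so that $B_V=-B_u$.

\emph{Step 1: expansion of $B_u$.} Define maps with values in $X\times\bR$ by
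\[
\alpha=\big(\tfrac12u_t,\,-F_u-\tfrac12(u_t,u)\big),\qquad\beta=(u,1).
\]
Then $B_u(x,y)=(\alpha(x),\beta(y))-(\beta(x),\alpha(y))$.

By \eqref{hyp}, the maps $\alpha/\sigma$ and $\beta-(0,1)$, and all their time derivatives, decay exponentially in $\|\cdot\|_{\Lip}$. So $\alpha/\sigma$ and $\beta$ are $C^\infty$ functions of $\frac{t-1}{t+1}\in[-1,1]$ with values in the Banach space of bounded Lipschitz maps. Substituting $\frac{t-1}{t+1}=\cos\vartheta$ and expanding in cosine series, we obtain
\[
\alpha(t)=\sigma(t)\sum_je_j(t)\alpha_j,\qquad\beta(t)=\sum_le_l(t)\beta_l.
\]
Here $e_j$ is the $j$-th Chebyshev polynomial evaluated at $\frac{t-1}{t+1}$, so $|e_j|\le1$ and $|e_j'|\le2j^2$. The norms $\|\alpha_j\|_{\Lip}$ and $\|\beta_j\|_{\Lip}$ decay faster than any power of $j$.

Normalizing, and enumerating the pairs $(j,l)$ by increasing $j+l$, we get
\begin{equation}\label{expand}
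B_u(x,y)=\sigma(t)\sum_{k\ge1}a_k(t)\big[(p_k(x),q_k(y))-(q_k(x),p_k(y))\big].
\end{equation}
Here $p_k,q_k\colon K\to X\times\bR$ are independent of $t$ and have $\|\cdot\|_{\Lip}\le\frac12$, and $\sup_t(|a_k|+|a_k'|)$ decays faster than any power of $k$. We reserve the index $k=1$ for an additional term with $a_1=0$, $q_1=0$ and $p_1(x)=(c_1x,0)$, where $c_1>0$ is small.

\emph{Step 2: the spirals.} Regard the complexification of $X\times\bR^2$ as a real Hilbert space, and define in it
\[
Z_k=\Big(p_k+iq_k,\ \big(1-\|p_k\|^2-\|q_k\|^2\big)^{1/2}\Big).
\]
The map $Z_k$ is $1$-Lipschitz, $\|Z_k\|\equiv1$, and $(iZ_k(x),Z_k(y))$ equals the bracket in \eqref{expand}.

Let $\eta=(\sigma(1-\sigma))^{1/2}=\rho/(1+\rho^2)$. For $\delta>0$ to be chosen, put
\[
V_k(t,x)=\frac\delta k\,\eta(t)e^{i\theta_k(t)}Z_k(x),\qquad\text{where}\quad\theta_k'=-\frac{k^2a_k}{\delta^2}(1+\rho^2).
\]
Let $V=(V_k)_{k\ge1}$, with values in the $\ell^2$-sum. It tends to $0$ at both ends of $]0,\infty[$, since $\eta$ does. By \eqref{rho},
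\[
\partial_tV_k=\frac\delta k\,\rho\,\gamma_k\,e^{i\theta_k}Z_k,\qquad\gamma_k=-\kappa(1-2\sigma)-i\delta^{-2}k^2a_k.
\]
The functions $\gamma_k$, $\gamma_k'$ and $\theta_k'/(1+\rho^2)$ are bounded uniformly in $k$ and $t$. Hence $\|\partial_tV_k\|_{\Lip}\le C\rho/k$ and $\|\partial_t^2V_k\|\le C|\rho'|/k$, so $V$ is admissible.

Since $\|Z_k\|\equiv1$, the function $F_{V_k}$ does not depend on $x$, and $Z_k(x)+Z_k(y)$ is orthogonal to $Z_k(y)-Z_k(x)$. Therefore
\[
B_{V_k}(x,y)=\frac{\delta^2}{k^2}\eta^2\theta_k'\,(iZ_k(x),Z_k(y))=-\sigma a_k\,(iZ_k(x),Z_k(y)).
\]
By \eqref{expand}, $B_W=0$ for $W=(u,V)$.

\emph{Step 3: the choice of $\delta$.} Let $N(x,y)=\sum_kk^{-2}\|Z_k(x)-Z_k(y)\|^2$. Then $c_1^2\|x-y\|^2\le N(x,y)\le2\|x-y\|^2$. From \eqref{split} and \eqref{hyp},
\[
G_W(t,x;t,y)\ge\tfrac14\mu(t)\|x-y\|^2+\tfrac12\delta^2\kappa\,\sigma(1-2\sigma)N(x,y).
\]
Where $\sigma\le\frac14$, the second term gives \eqref{margin}. On the compact time interval where $\sigma\ge\frac14$, the second term is at least $-\delta^2\kappa\|x-y\|^2$ and $\mu$ has a positive minimum. So \eqref{margin} holds there too if $\delta$ is small.
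\end{proof}

Now set
\[
g(t,s)=\int_t^s\big(\rho(t)-\rho(r)\big)\rho(r)\dd r.
\]
Since $\rho$ decreases, $g\ge0$ both for $s>t$ and for $s<t$.

\begin{lemma}\label{lem:clock}
If $W$ is admissible and satisfies \eqref{margin}, then $G_W(t,x;s,y)\ge-Cg(t,s)$ for all $t,s>0$ and $x,y\in K$.
\end{lemma}

\begin{proof}
We have
\[
G_W(t,x;s,y)=G_W(t,x;t,y)+\int_t^s\big(W_t(t,x)-W_t(r,y),W_t(r,y)\big)\dd r
\]
and $\|W_t(t,x)-W_t(r,y)\|\le M\rho(t)\|x-y\|+M|\rho(t)-\rho(r)|$. With $I=\rho(t)\big|\int_t^s\rho\big|$, this gives
\begin{equation}\label{low}
G_W(t,x;s,y)\ge c\,\sigma(t)\|x-y\|^2-M^2\|x-y\|I-M^2g(t,s).
\end{equation}
We claim that
\begin{equation}\label{hI}
hI\le g(t,s)+8\kappa^{-1}h^2\sigma(t)\qquad\text{for }0\le h\le\tfrac12.
\end{equation}
The times $r$ with $|\rho(r)-\rho(t)|\ge h\rho(t)$ contribute at most $g(t,s)$ to $hI$. For the remaining times we substitute $\xi=\rho(r)$ and use \eqref{rho}. Their contribution is at most
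\[
h\rho(t)\int_{(1-h)\rho(t)}^{(1+h)\rho(t)}\frac{\dd\xi}{\kappa(1+\xi^2)}\le\frac{8h^2\rho(t)^2}{\kappa(1+\rho(t)^2)},
\]
which proves \eqref{hI}.

Choose $\nu>0$ with $\nu\operatorname{diam}K\le\frac12$ and $8M^2\nu\le c\kappa$. Inserting \eqref{hI} with $h=\nu\|x-y\|$ into \eqref{low} yields $G_W\ge-M^2(1+\nu^{-1})g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dil}]
Take $W$ from Lemma \ref{lem:spiral} and append the clock $\omega(t)=-\Lambda\int_t^\infty\rho$, which is finite at $t=0$. Since $G_\omega=\Lambda^2g$, Lemma \ref{lem:clock} shows that for large $\Lambda$ the map $U=(u,V,\omega)$ satisfies
\begin{equation}\label{GU}
G_U(t,x;s,y)\ge\tfrac12\Lambda^2g(t,s)\ge0.
\end{equation}
Let $Y$ be the target space of $(V,\omega)$ and $b=(0,\omega(0))$. Then $U(t,x)\to(x,b)$ as $t\to0^+$ and $U(t,x)\to0$ as $t\to\infty$.

Following Rockafellar \cite{Roc}, we take an envelope of affine functions:
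\[
\ell_{t,x}(z)=F_U(t,x)-\big(U_t(t,x),z-U(t,x)\big),\qquad\cE_1=\sup_{t,x}\ell_{t,x},\qquad\cE=\max\{\cE_1,\vfi\circ P\}.
\]
As $\ell_{t,x}(U(s,y))=F_U(s,y)-G_U(t,x;s,y)$, inequality \eqref{GU} gives $\cE_1(U)=F_U$ and $-U_t\in\partial\cE_1(U)$.

By convexity, $\vfi(z)\le C\|z\|$ on bounded sets. Hence, for large $\Lambda$,
\[
\vfi(u(t,x))\le C\sigma(t)\le\Lambda^2\int_t^\infty\rho^2\le F_U(t,x).
\]
So $\cE=\cE_1$ along $U$, and $-U_t\in\partial\cE(U)$. Thus $U(t,x)=S(t)(x,b)$, and $\cE(U(t,x))\le C\int_t^\infty\rho^2\le C\log\frac1t$ for $t\le\frac12$.

It remains to check that $\cE_1(z,0)\le\vfi(z)$ for $z\in X$. Letting $s\to\infty$ in \eqref{GU}, we get
\[
-\ell_{t,x}(0)\ge\frac{\Lambda^2}2\int_0^{\rho(t)}\frac{\rho(t)-\xi}{\kappa(1+\xi^2)}\dd\xi\ge\frac{\Lambda^2\sigma(t)}{4\kappa}.
\]
Since $\|u_t\|\le C\sqrt\sigma$, it follows that
\[
\ell_{t,x}(z,0)\le-\frac{\Lambda^2\sigma}{4\kappa}+C\sqrt\sigma\|z\|\le\frac{\kappa C^2}{\Lambda^2}\|z\|^2,
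\]
which is at most $\vfi(z)$ for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Let $u(t,x)=T(t)x$. Then $\partial_t^ju=A_j(u)$, where $A_0=\mathrm{id}$ and $A_{j+1}=-(DA_j)A$. Each $A_j$ is Lipschitz on $K$ and vanishes at $0$. If $L$ is the Lipschitz constant of $A$ on $K$, then
\[
e^{-Lt}\|x-y\|\le\|u(t,x)-u(t,y)\|\le e^{-mt}\|x-y\|.
\]
So \eqref{hyp} holds with $\mu=2me^{-2Lt}$.

Take $Y$, $b$, $\cE$ from Theorem \ref{thm:dil}. Let $H=\ell^2(\mathbb N;Y)$ and $\cE_k(x,(y_j)_j)=\cE(x,y_k)$, and let $b_k$ be $b$ placed in the $k$-th slot. Condition (M1) follows from $\cE_k\ge\vfi\circ P$, and (M2) by replacing $y_k$ with $0$. The hidden part of $S_k(t)(x,b_k)$ is a fixed vector placed in the $k$-th slot, so it tends weakly to $0$.
\end{proof}

\section{Proof of the characterization theorem}\label{sec4}

The implication (iii)$\Rightarrow$(i) in Theorem \ref{thm:char} is clear, with $L_\eps=P$.

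\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
Put $R_{k+1}=0$ and $Q_j=R_j-R_{j+1}$. Each $Q_j(z)$ is a finite sum of squared norms of linear combinations of the $z_a$. Since $S_\eps$ is a contraction semigroup, it satisfies \eqref{ineq}. After summation by parts this reads
\[
\sum_jQ_j(S_\eps(t_j)x^\eps)\le R_1(x^\eps).
\]
The right-hand side tends to $R_1(x)$. By $\limsup\|L_\eps\|\le1$ and weak lower semicontinuity of the norm, the lower limit of the left-hand side is at least $\sum_jQ_j(T(t_j)x)$. This is \eqref{ineq} for $T$.
\end{proof}

For the converse we use the duality between Euclidean distances and positive semidefinite forms, as in \cite{LLR}. Write $d(z)=(\|z_a-z_b\|^2)_{a<b}$.

\begin{lemma}\label{lem:dual}
Assume {\rm(ii)}, and fix $x\in\cC^n$ and $0=t_0<\dots<t_k$. There are $n$-tuples $v^0=0,v^1,\dots,v^k$ in $\bR^n$ such that $d(T(t_j)x)+d(v^j)$ is entrywise nonincreasing in $j$.
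\end{lemma}

\begin{proof}
The arrays $d(v)$, $v\in(\bR^n)^n$, form a closed convex cone $\mathcal D$. Put $d^j=d(T(t_j)x)$. We must show that $(d^{j-1}-d^j)_{j=1}^k$ belongs to the convex cone
\[
\big\{(e^j-e^{j-1}+p^j)_{j=1}^k:\ e^0=0,\ e^j\in\mathcal D,\ p^j\ge0\big\}.
\]
This cone is closed, because the partial sums $e^j+p^1+\dots+p^j$ bound all the nonnegative arrays involved.

If the claim fails, some linear functional $(w^j)_{j=1}^k$ is nonnegative on the cone and negative at $(d^{j-1}-d^j)_j$. Varying $p^j$ gives $w^j\ge0$. Varying $e^j$ gives $(w^j-w^{j+1})\cdot e\ge0$ for $e\in\mathcal D$. So the graph forms with weights $w^j$ are decreasing and violate \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(iii)}]
By \eqref{ineq} with $k=1$, $n=2$, each $T(t)$ is a contraction. Since $\cC$ is separable, it suffices to approximate, within a multiple of $\delta>0$, the trajectories of finitely many distinct points $x_1,\dots,x_n$ on an interval $[0,\tau]$.

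Choose a partition $(t_j)$ of $[0,\tau]$ such that each $T(\cdot)x_a$ oscillates by at most $\delta$ on each subinterval. With $v^j$ from Lemma \ref{lem:dual}, put $z^j_a=(T(t_j)x_a,v_a^j)\in X_1:=X_0\times\bR^n$. We join these configurations by the leapfrog motion of \cite{BC}. On $[t_{j-1},t_j]$ let
\[
z_a(t)=\Big(\frac{z_a^{j-1}+z_a^j}2+\cos\vartheta(t)\,\frac{z_a^{j-1}-z_a^j}2,\ \ \sin\vartheta(t)\,\frac{z_a^{j-1}-z_a^j}2\Big)\in X_1\times X_1,
\]
where $\vartheta$ rises smoothly from $0$ to $\pi$ and is constant near the endpoints. For $t\ge\tau$ let $z_a$ be constant.

On $[t_{j-1},t_j]$, the squared distance $\|z_a(t)-z_b(t)\|^2$ equals a constant plus
\[
\tfrac12\cos\vartheta(t)\big(\|z_a^{j-1}-z_b^{j-1}\|^2-\|z_a^j-z_b^j\|^2\big),
\]
so it is nonincreasing. The $X_0$-component of $z_a(t)$ lies between $T(t_{j-1})x_a$ and $T(t_j)x_a$.

For $m>0$ consider the curves
\[
u_a(t)=e^{-mt}\big(z_a(t),mx_a\big)\in X_1\times X_1\times X_0.
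\]
They satisfy \eqref{hyp} on $K=\{u_1(0),\dots,u_n(0)\}$. If $m$ is small, then $u_a(0)$ is within $\delta$ of $(x_a,0)$, and the first $X_0$-component of $u_a(t)$ is within $2\delta$ of $T(t)x_a$ on $[0,\tau]$.

Apply Theorem \ref{thm:dil} and translate by $b$. We obtain an energy on $X_0\times Y'$, with $Y'$ separable, and trajectories that start within $\delta$ of $(x_a,0)$ and project to within $2\delta$ of $T(t)x_a$.

Now replace the energy by a Moreau envelope with a small parameter. The envelope is finite and has a Lipschitz gradient. Next move the initial points to $(x_a,0)$, and finally restrict the envelope to $X_0\times Y_N$, where $Y_N$ are finite-dimensional subspaces increasing to a dense subspace of $Y'$. The first and third operations are Mosco approximations, and the second is controlled by contractivity. So each changes the trajectories by at most $\delta$ on $[0,\tau]$.
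\end{proof}

\section{Proofs of the rigidity theorems}\label{sec5}

Let a semigroup $T$ on a closed convex set $\cC$ be the limit of $S_\eps$ along $L_\eps$. By K\=omura's theorem \cite[Th\'eor\`eme 4.1]{Bre}, $T$ is generated by a unique maximal monotone operator $A$ with $\overline{D(A)}=\cC$. For $x\in D(A)$, the curve $u=T(\cdot)x$ is Lipschitz, stays in $D(A)$, and has right derivative $-A^0u$, where $A^0$ is the minimal section.

Fix a free ultrafilter on the sequence of $\eps$'s, and denote limits along it by $\Lim$. For $x,y\in\cC$ put
\[
u_x^\eps(t)=S_\eps(t)x^\eps,\qquad e_x(t)=\Lim\cE_\eps(u_x^\eps(t)),\qquad h^\eps_{x,y}(t)=u_x^\eps(t)-u_y^\eps(t)-L_\eps^*(x-y).
\]
The function $e_x$ is nonincreasing. Contractivity and \eqref{adj} give
\begin{equation}\label{hid}
\limsup_\eps\|h^\eps_{x,y}(t)\|^2\le2\|x-y\|\big(\|T(t)x-x\|+\|T(t)y-y\|\big).
\end{equation}
The right-hand side tends to $0$ with $t$, and it is $O(t)$ if $x,y\in D(A)$.

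\begin{proof}[Proof of Theorem \ref{thm:log}]
\emph{Step 1: $e_x(t)=o(\log\frac1t)$ for every $x\in D(A)$.} Let $y$ be the point in \eqref{sublog} and $s=2^{-J}t$. Applying \eqref{edi} on dyadic intervals, we get
\[
\Lim\|u_y^\eps(s)-u_y^\eps(t)\|\le\ell(t):=\sum_{j\ge1}\big(2^{-j}t\,e_y(2^{-j}t)\big)^{1/2},\qquad\ell(t)^2=o\big(t\log\tfrac1t\big).
\]
Apply \eqref{evi} to $u_x^\eps$ with $w=u_y^\eps(t)$, and write
\[
u_x^\eps(s)-w=L_\eps^*(x-y)+\big(u_y^\eps(s)-u_y^\eps(t)\big)+h^\eps_{x,y}(s).
\]
Take $\Lim$ and then let $J\to\infty$. By \eqref{hid},
\begin{align*}
t\big(e_x(t)-e_y(t)\big)&\le\tfrac12\|x-y\|^2+(x-y,y-T(t)y)+\tfrac12\ell(t)^2-\tfrac12\|T(t)x-T(t)y\|^2\\
&\le\tfrac12\ell(t)^2+(x-y,x-T(t)x).
\end{align*}
The last inner product is $O(t)$, and the claim follows.

\emph{Step 2: $A^0$ is cyclically monotone.} Let $x_1,\dots,x_n\in D(A)$ and $x_{n+1}=x_1$. Adding the subgradient inequalities for $\cE_\eps$ gives
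\[
\sum_i\big(\partial_tu^\eps_{x_i},\,L_\eps^*(x_{i+1}-x_i)+h^\eps_{x_{i+1},x_i}\big)\ge0\qquad\text{for a.e. time}.
\]
Integrate over $[t,2t]$ and use \eqref{edi}, \eqref{hid} and Fatou's lemma. With $e=\sum_ie_{x_i}$, we obtain
\[
\sum_i\Big(\frac{T(2t)x_i-T(t)x_i}t,\,x_{i+1}-x_i\Big)\ge-C\big(e(t)-e(2t)\big)^{1/2}.
\]
Since $e(t)=o(\log\frac1t)$, we have $\liminf_{t\to0^+}(e(t)-e(2t))=0$. Hence $\sum_i(A^0x_i,x_{i+1}-x_i)\le0$.

By Rockafellar's theorem \cite{Roc}, $A^0\subset\partial\psi$ for some proper, convex, lower semicontinuous $\psi$. We may set $\psi=\infty$ outside $\cC$. Then $T$ agrees with the gradient flow of $\psi$ on $D(A)$, and so on $\cC$.

\emph{Step 3: sharpness.} Let $T$ be the flow of $u_t=-Au$ on the unit disc, where $A(x_1,x_2)=(x_1-x_2,x_1+x_2)$. It is not a gradient flow, since $A$ is not symmetric. It satisfies \eqref{hyp}. Take $\cE$ and $b$ from Theorem \ref{thm:dil}, and put $L_\eps=P$ and $\cE_\eps(x,y)=\cE(x,y+b)$. Then $T$ is the limit of $S_\eps$, and the energies in \eqref{sublog} are $O(\log\frac1t)$.
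\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mosco}]
Assume (i). By (M2) and a diagonal argument, every $x\in X_0$ is a strong limit along $L_\eps$ of elements of $D(\cE_\eps)$. So \cite[Theorem 2.9]{GLR} gives (ii) and the last assertion.

Assume (ii). We take $0^\eps=0$. Then $u^\eps_0\equiv0$, so $0\in D(A)$, $A^00=0$, $e_0\equiv0$ and $h^\eps_{x,0}(t)=u_x^\eps(t)-L_\eps^*x$.

\emph{Step 1: construction of $\cE_0$.} Let $\phi(x)=e_x(0^+)\in[0,\infty]$. For $x,y\in X_0$ with $\phi(y)<\infty$, apply \eqref{evi} to $u_x^\eps$ with $s=0$ and $w=u_y^\eps(r)$. Take $\Lim$ and let $r\to0^+$, using \eqref{hid}. This gives
\[
e_x(t)\le\phi(y)+\frac{\|x-y\|^2-\|T(t)x-y\|^2}{2t}.
\]
For $x\in D(A)$ we may let $t\to0^+$ to obtain $\phi(y)\ge\phi(x)+(A^0x,y-x)$. The choice $y=0$ shows that $\phi$ is finite on $D(A)$. Therefore
\[
\cE_0(w):=\sup_{x\in D(A)}\big[\phi(x)+(A^0x,w-x)\big]
\]
is an energy, with $\cE_0=\phi$ on $D(A)$, $\cE_0(0)=0$ and $A^0\subset\partial\cE_0$. It follows that $\cE_0$ has dense domain, $T=S_0$ and $A=\partial\cE_0$.

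Fix $x\in D(A)$, and write $u=T(\cdot)x$ and $u^\eps=u_x^\eps$. By \eqref{evi} with $w=0$, the energies tend to $0$ along these trajectories. So \eqref{edi} gives
\begin{equation}\label{tail}
\cE_0(u(s))=\int_s^\infty\|u_t\|^2\quad(s\ge0),\qquad\cE_\eps(u^\eps(s))=\int_s^\infty\|u^\eps_t\|^2\le\frac{\|x^\eps\|^2}{2s}\quad(s>0).
\end{equation}
In particular, $\cE_0$ does not depend on the ultrafilter.

\emph{Step 2: strong convergence.} For $s>0$, the functions $L_\eps u_t^\eps$ are bounded in $L^2(s,\infty;X_0)$. Testing with step functions shows that they converge weakly to $u_t$. Expanding the square as in \eqref{adj}, we get
\[
\Lim\int_s^\infty\|u_t^\eps-L_\eps^*u_t\|^2\le e_x(s)-\cE_0(u(s)).
\]
As $s\to0^+$, the right-hand side tends to $\phi(x)-\cE_0(x)=0$, while the left-hand side does not decrease. So the left-hand side vanishes for every $s>0$. Since the ultrafilter was arbitrary, the ordinary limit is $0$.

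Together with \eqref{tail} and weak lower semicontinuity, this gives
\[
\cE_\eps(u^\eps(t))\to\cE_0(u(t))\qquad\text{for }t>0.
\]
It also gives, for $0<s<t$,
\[
\limsup_\eps\|u^\eps(t)-L_\eps^*u(t)\|\le\limsup_\eps\|h^\eps_{x,0}(s)\|+\|x-u(s)\|.
\]
The right-hand side tends to $0$ with $s$, by \eqref{hid}. Thus $\limsup\|u^\eps(t)\|\le\|u(t)\|$. Since $L_\eps u^\eps(t)\rightharpoonup u(t)$, we conclude that $u^\eps(t)\to u(t)$ strongly along $L_\eps$.

\emph{Step 3: Mosco convergence.} By Step 2, (M2) holds at $T(t)x$ for all $x\in D(A)$ and $t>0$. For $w\in D(\cE_0)$, the point $T(2t)w=T(t)T(t)w$ is of this form, and it converges to $w$ together with its energy as $t\to0^+$. A diagonal argument gives (M2) at $w$.

Finally, let $w^\eps\to w$ weakly along $L_\eps$, and let $x\in D(A)$. By \eqref{evi},
\[
\cE_\eps(w^\eps)\ge\cE_\eps(u^\eps(t))+\Big(\frac{x^\eps-u^\eps(t)}t,\ w^\eps-\frac{x^\eps+u^\eps(t)}2\Big).
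\]
By Step 2 we can pass to the limit in $\eps$ on the right. Letting then $t\to0^+$ gives $\liminf\cE_\eps(w^\eps)\ge\phi(x)+(A^0x,w-x)$. Taking the supremum over $x$ proves (M1).
\end{proof}

\section{The total variation flow with concentrated initial data}\label{sec6}

Let $n\ge2$, $\bT^n=(\bR/\mathbb Z)^n$ and $L^2=L^2(\bT^n)$. For an open set $O$, put $\TV_O(w)=|Dw|(O)$, and write $\TV=\TV_{\bT^n}$. Let $S$ be the gradient flow of $\TV$ on $L^2$. The flows of these energies preserve order and commute with the addition of constants, see \cite{ACM}.

A \emph{Markov semigroup} is a strongly continuous semigroup of positive linear operators on $L^2$ with $T(t)1=T(t)^*1=1$. For a set $O$ of positive measure, let $\Pi_O$ be the orthogonal projection that replaces a function on $O$ by its mean over $O$ and leaves it unchanged elsewhere.

We proceed in three steps. A Markov semigroup is approximated by a sequence of projections $\Pi_O$. These are produced by the total variation flow with a forcing term. The forcing is in turn produced by spikes in the initial datum.

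The first lemma combines Birkhoff's theorem with the principle of a counter-current heat exchanger. The same exchange protocol appears in \cite{CJK}.

\begin{lemma}\label{lem:avg}
Let $T$ be a Markov semigroup, $\cF\subset L^\infty$ a finite set, and $\tau,\delta>0$. There are times $0=s_0<\dots<s_J=\tau$ and connected open sets $O_1,\dots,O_J$ with smooth boundaries such that, for $u_0\in\cF$, the functions $v_0=u_0$, $v_j=\Pi_{O_j}v_{j-1}$ satisfy
\[
\|v_{j-1}-T(t)u_0\|\le\delta,\qquad\|v_j-T(t)u_0\|\le\delta\qquad\text{for }t\in[s_{j-1},s_j].
\]
\end{lemma}

\begin{proof}
Let $\gamma\in\,]0,1[$. Constants $C$ below depend only on $\cF$. Choose $h$ with $\tau/h\in\mathbb N$ and $\|T(t)u_0-u_0\|\le\gamma$ for $t\le h$, $u_0\in\cF$. Let $\Pi$ be the averaging over the cubes $Q_1,\dots,Q_q$ of a uniform grid. If the grid is fine, then $M=\Pi T(h)\Pi$ satisfies
\[
\|M^i\Pi u_0-T(ih)u_0\|<\gamma\qquad\text{for }0\le i\le\tau/h.
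\]
On functions constant on the cubes, $M$ is a doubly stochastic matrix. By Birkhoff's theorem, after a small perturbation we may assume that $M=\frac1p\sum_{l=1}^p\pi_l$, with permutation matrices $\pi_l$ and $p\ge1/\gamma$.

We first average $u_0$ over the cubes, one at a time. All intermediate states are within $\gamma$ of $u_0$.

To pass from $v=M^i\Pi u_0$ to $Mv$, cut each cube $Q_a$ into $p$ congruent boxes $Q_a^l$. For $l=1,\dots,p$ in turn, permute the values on the layer $Q_1^l,\dots,Q_q^l$ according to $\pi_l$, using transpositions. Then average over each cube. The result is $Mv$.

During the permutations, the squared distance from $v$ is at most
\[
\frac1p\sum_l\|\pi_lv-v\|^2+\frac4p\|v\|_\infty^2=2(v-Mv,v)+\frac4p\|v\|_\infty^2\le C\gamma.
\]
Here the term $\frac4p\|v\|_\infty^2$ accounts for the layer being processed, and $\|v-Mv\|\le3\gamma$. The final averages fix $v$, so they do not increase this distance. Thus all these states are within $C\sqrt\gamma$ of $T(t)u_0$ for $t\in[ih,(i+1)h]$.

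Next we replace each transposition by averages. Suppose that the boxes $A$ and $B$ carry constant values, which by linearity we may take to be $1$ and $0$. Cut each into $N$ congruent boxes $A_r$, $B_s$, and apply $\Pi_{A_r\cup B_s}$ for all $(r,s)$ in lexicographic order. The common value $\xi(r,s)$ after step $(r,s)$ satisfies
\[
\xi(r,s)=\tfrac12\big(\xi(r,s-1)+\xi(r-1,s)\big),\qquad\xi(r,0)=1,\qquad\xi(0,s)=0.
\]
So $\xi(r,s)$ is the probability that a fair coin shows $s$ heads before $r$ tails. The final values are $\xi(r,N)$ on $A_r$ and $\xi(N,s)$ on $B_s$. By the law of large numbers, they tend to $0$ and $1$ respectively, uniformly for $r,s\le\theta N$ with any fixed $\theta<1$. Hence the transposition is recovered in $L^2$ as $N\to\infty$.

These averages change only the layer being processed and respect the $L^\infty$ bound, so the preceding estimate applies to the intermediate states. All the operations are contractions, and the number of transpositions is fixed. So the accumulated error tends to $0$ as $N\to\infty$.

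We now have a finite sequence of averages, each over a box or a union of two boxes. Since $n\ge2$, each such set differs by arbitrarily small measure from a smooth connected open set, and $\Pi_O$ is strongly continuous under such changes. It remains to distribute the operations of the $i$-th stage over $[ih,(i+1)h]$ and to take $\gamma$ small.
\end{proof}

An oscillating forcing term switches off the total variation outside a given set.

\begin{lemma}\label{lem:off}
Let $O\subset\bT^n$ be open with smooth boundary. There are $g_k\in C^\infty(\bT^n)$ such that the energies $\TV-(g_k,\cdot)$ Mosco-converge to $\TV_O$ in $L^2$.
\end{lemma}

\begin{proof}
Take smooth $0\le\chi_k\le1$ vanishing on $O$, with $\chi_k\to1$ a.e.\ outside $O$ and $\|\nabla\chi_k\|_\infty=o(k)$. Take smooth $1$-periodic $h_k$ of mean zero, with $|h_k|\le1$ and $|h_k|\to1$ in measure. Put $\zeta_k=\chi_k(x)h_k(kx_1)e_1$ and $g_k=-\dv\zeta_k$. Then
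\[
\TV(w)-(g_k,w)=|Dw|(\bT^n)-\int\zeta_k\cdot Dw\ge\TV_O(w),
\]
which gives (M1).

For smooth $w$ and $R>0$, let $w_k=w+\frac Rk\chi_kH_k(kx_1)$, where $H_k(s)=\int_0^sh_k$. Then $w_k\to w$ and $\nabla w_k-\nabla w-R\zeta_k\to0$ uniformly. For unit vectors $\zeta$,
\[
|p+R\zeta|-\zeta\cdot(p+R\zeta)\le\frac{|p|^2}{2R}.
\]
Since $\zeta_k=0$ on $O$ and $|\zeta_k|\to1$ in measure outside $O$, we obtain
\[
\limsup_k\big[\TV(w_k)-(g_k,w_k)\big]\le\TV_O(w)+\frac{\|\nabla w\|^2}{2R}.
\]
Every $w\in D(\TV_O)$ is an $L^2$ limit of smooth functions along which $\TV_O$ converges. So (M2) follows by letting $R\to\infty$ and taking a diagonal sequence.
\end{proof}

Under the total variation flow, a tall spike over a small ball sinks at constant speed and pulls on its surroundings until it disappears. We use many spikes, at a critical size analogous to that of Cioranescu and Murat \cite{CM}.

\begin{lemma}\label{lem:spike}
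Let $f(t)=\sum_{j=1}^J\one_{\{t<t_j\}}f_j$, with $f_j\in C(\bT^n)$ and $0<t_j\le\tau$. There are sets $N_k$ with $|N_k|\to0$, and functions $\beta_k(t)\in BV\cap L^\infty$ vanishing outside $N_k$, such that for every $u_0\in L^2$,
\[
w_k(t):=S(t)\big(u_0+\beta_k(0)\big)-\beta_k(t)\to u(t)\qquad\text{in }C([0,\tau];L^2),
\]
where $u$ solves $u_t+\partial\TV(u)\ni f$, $u(0)=u_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the spikes.} Divide $\bT^n$ into cubes $Q$ of side $1/k$. In each cube choose $J$ disjoint balls $D_{Q,j}$ of radius $R_k=1/(3Jk)$. Let $B_{Q,j}$ be the concentric ball with perimeter $|\int_Qf_j|$. Denote its radius by $r_{Q,j}$ and the sign of $\int_Qf_j$ by $\varsigma_{Q,j}$. We omit the spikes with zero radius. Then
\[
r_{Q,j}\le\varrho_k:=Ck^{-n/(n-1)},\qquad\varrho_k/R_k\to0.
\]
Let $N_k=\bigcup B_{Q,j}$, so that $|N_k|\to0$, and for large $k$ put
\[
\beta_k(t)=\sum_{Q,j}\varsigma_{Q,j}\,\frac n{r_{Q,j}}\,(t_j-t)_+\one_{B_{Q,j}}.
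\]

We define a Lipschitz vector field $\zeta_k(t)$, vanishing outside the balls $D_{Q,j}$ with $t<t_j$. In such a ball we drop the indices, use coordinates $y$ centered at its center, and set
\[
\zeta_k=-\varsigma\,a(|y|)\frac y{|y|},\qquad
a(s)=\begin{cases}s/r,&s\le r,\\[2pt]\big(\frac rs\big)^{n-1}\,\dfrac{R_k^n-s^n}{R_k^n-r^n},&r\le s\le R_k.\end{cases}
\]
Then $|\zeta_k|\le1$, $\int\zeta_k\cdot D\beta_k=\TV(\beta_k)$, and $|\zeta_k|=1$ on the support of $D\beta_k$. Moreover,
\[
\dv\zeta_k=\partial_t\beta_k+f^k,\qquad
f^k(t)=\sum_{Q,\ j:\,t<t_j}\frac{\int_Qf_j}{|D_{Q,j}\setminus B_{Q,j}|}\one_{D_{Q,j}\setminus B_{Q,j}}.
\]
Fix $t\notin\{t_j\}$. The functions $f^k(t)$ are bounded in $L^\infty$ and converge weakly$^*$ to $f(t)$. The functions $-\partial_t\beta_k(t)$ are bounded in $L^1$ and converge to $f(t)$ as measures. Both bounds are uniform in $t$.

The function $w_k$ solves $\partial_tw_k\in-\partial\Phi_k(t,w_k)$, where
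\[
\Phi_k(t,w)=\TV(w+\beta_k(t))-\TV(\beta_k(t))+(\partial_t\beta_k(t),w).
\]
Let $\Phi(t,w)=\TV(w)-(f(t),w)$. For smooth $w$, the measures $Dw$ and $D\beta_k$ are mutually singular, so
\begin{equation}\label{up}
\Phi_k(t,w)=\TV(w)+(\partial_t\beta_k,w)\to\Phi(t,w).
\end{equation}
For $w\in BV\cap L^2$, we use $\TV(w+\beta_k)\ge\int\zeta_k\cdot D(w+\beta_k)+\int(1-|\zeta_k|)\dd|Dw|$ and integrate by parts. This gives
\begin{equation}\label{down}
\Phi_k(t,w)\ge\int(1-|\zeta_k|)\dd|Dw|-(f^k,w)\ge-C\|w\|.
\end{equation}

\emph{Step 2: if $z_k\rightharpoonup z$ in $L^2$, then $\liminf\Phi_k(t,z_k)\ge\Phi(t,z)$.} We may assume that $\Phi_k(t,z_k)$ is bounded. We use De Giorgi's slicing argument. Choose integers $M_k\to\infty$ with $4^{M_k}\varrho_k/R_k\to0$. In each ball $D=D_{Q,j}$ let
\[
D'=\{2^{M_k}\varrho_k<|y|<R_k\}.
\]
Among the annuli $\{2^i\varrho_k<|y|<2^{i+1}\varrho_k\}$ with $M_k\le i<2M_k$, there is one, $\mathcal A$, with $|Dz_k|(\mathcal A)\le|Dz_k|(D')/M_k$.

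In $D$ replace $z_k$ by $\bar z+\psi(z_k-\bar z)$. Here $\bar z$ is the mean of $z_k$ over $\mathcal A$, and $\psi$ is a smooth radial cut-off that passes from $0$ to $1$ inside $\mathcal A$, with $|\nabla\psi|\le C/(2^i\varrho_k)$. Call the resulting function on the torus $\tilde z_k$. The Poincar\'e inequality on $\mathcal A$, which is connected because $n\ge2$, gives
\[
|D\tilde z_k|(D)\le(1+C/M_k)\,|Dz_k|(D').
\]
Since $|\zeta_k|\le2^{-M_k}$ on each $D'$, it follows that
\[
\TV(\tilde z_k)\le(1+o(1))\int(1-|\zeta_k|)\dd|Dz_k|.
\]
By \eqref{down}, the right-hand side is bounded. The differences $\tilde z_k-z_k$ are bounded in $L^2$ and supported on sets of vanishing measure, so they tend to $0$ in $L^1$. By compactness in $BV$, both $\tilde z_k$ and $z_k$ converge to $z$ in $L^1$. Hence $(f^k,z_k)\to(f,z)$, and the claim follows from \eqref{down} and lower semicontinuity of $\TV$.

\emph{Step 3: convergence of the solutions.} By contractivity we may assume that $u_0$ is smooth. Then $u,w_k\in W^{1,2}(0,\tau;L^2)$ and $\TV(u(t))$ is bounded \cite[Th\'eor\`eme 3.6]{Bre}. Since $\Phi_k(t,0)=0$, \eqref{down} gives $\frac12\frac{\mathrm d}{\mathrm dt}\|w_k\|^2\le C\|w_k\|$. So $w_k$ is bounded in $C([0,\tau];L^2)$.

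Let $v$ be a spatial mollification of $u$, so that $\TV(v)\le\TV(u)$. For a.e.\ $t$,
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|w_k-v\|^2\le\Phi_k(t,v)-\Phi_k(t,w_k)-(v_t,w_k-v).
\]
By \eqref{up} and \eqref{down}, the right-hand side is bounded above by an integrable function independent of $k$. For fixed $t$, take a subsequence realizing its upper limit, along which $w_k(t)\rightharpoonup w$. By \eqref{up}, Step 2 and the inclusion $-u_t\in\partial\Phi(t,u)$, this upper limit is at most
\begin{align*}
\Phi(t,v)-\Phi(t,w)-(v_t,w-v)&\le(f,u-v)+(u_t,w-u)-(v_t,w-v)\\
&\le C\big(\|u_t-v_t\|+(1+\|u_t\|)\|u-v\|\big)=:\gamma(t).
\end{align*}
The constant $C$ does not depend on the mollification. Fatou's lemma now gives
\[
\limsup_k\sup_{t\le\tau}\|w_k(t)-v(t)\|^2\le\|u_0-v(0)\|^2+2\int_0^\tau\gamma.
\]
As the mollification parameter tends to $0$, so do the right-hand side and $\sup_t\|u-v\|$.
\end{proof}

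\begin{theorem}\label{thm:tv}
Let $n\ge2$, and let $T$ be a strongly continuous semigroup of linear operators on $L^2(\bT^n)$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $T$ is a Markov semigroup.
\item There exist $\lambda_k>0$, sets $N_k$ with $|N_k|\to0$, and $b_k\in BV\cap L^\infty$ vanishing outside $N_k$, such that for all $u_0\in L^2(\bT^n)$ and $\tau>0$,
\[
\sup_{0\le t\le\tau}\big\|S(\lambda_kt)(u_0+b_k)-T(t)u_0\big\|_{L^2(\bT^n\setminus N_k)}\to0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). Comparing the data $u_0$ and $0$, we see that $T(t)$ is a positive contraction with $T(t)1=1$. A linear contraction on a Hilbert space has the same fixed vectors as its adjoint, so $T(t)^*1=1$.

Assume (i). By contractivity and a diagonal argument, it suffices to make the error small, with $|N_k|$ small, for a finite set $\cF\subset L^\infty$ of data and a fixed $\tau$. Given $\delta>0$, take $s_j$, $O_j$ and $v_j$ from Lemma \ref{lem:avg}.

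The gradient flow of $\TV_{O_j}$ commutes with the addition of functions constant on $O_j$. It preserves the mean over $O_j$ and the values outside $O_j$. As time tends to infinity, it converges strongly to $\Pi_{O_j}$. For bounded data this follows from \eqref{evi}, the Poincar\'e inequality and the maximum principle, and for general data by density.

Let $z$ start from $u_0\in\cF$ and follow the gradient flow of $\lambda\TV_{O_j}$ on each $[s_{j-1},s_j]$. As $\lambda\to\infty$, we have $z(s_j)\to v_j$ for every $j$. Since $v_j$ is stationary on $[s_{j-1},s_j]$, we also have $\|z(t)-v_j\|\le\|z(s_{j-1})-v_j\|$ there. So we can fix $\lambda$ such that
\[
\|z(t)-T(t)u_0\|\le4\delta\qquad\text{for }t\le\tau,\ u_0\in\cF.
\]

Apply Lemma \ref{lem:off} and the classical Mosco convergence theorem on each time interval. We obtain a forcing term $f$, piecewise constant in time and smooth in space, such that the solutions of
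\[
u_t+\partial\TV(u)\ni f,\qquad u(0)=u_0\in\cF,
\]
satisfy $\|u(\lambda t)-z(t)\|\le\delta$ for $t\le\tau$. Finally apply Lemma \ref{lem:spike} on $[0,\lambda\tau]$ and put $b_k=\beta_k(0)$. Outside $N_k$ we have $S(\lambda t)(u_0+b_k)=w_k(\lambda t)$. So for large $k$ the error is at most $6\delta$.
\end{proof}

In the language of Section \ref{sec2}, $T$ is the limit of the gradient flows of $\cE_k=\lambda_k\TV(\cdot+b_k)$ along the operators of multiplication by $\one_{\bT^n\setminus N_k}$. With other connecting operators, the same energies produce all linear contraction semigroups.

\begin{corollary}
Every strongly continuous semigroup $T$ of linear contractions on a separable Hilbert space $X_0$ is the limit, along suitable $L_k\colon L^2(\bT^2)\to X_0$, of the gradient flows of energies of the form $\lambda_k\TV(\cdot+b_k)$.
\end{corollary}

\begin{proof}
We may assume $X_0\neq\{0\}$. Second quantization \cite[Chapter 4]{Jan} provides a linear isometry $\iota$ from $X_0$ into $L^2$ of a standard nonatomic probability space, and a Markov semigroup $\Gamma$ with $\Gamma(t)\iota=\iota T(t)$. Identify that probability space with $\bT^2$ and apply Theorem \ref{thm:tv} to $\Gamma$. Then take $L_kw=\iota^*(\one_{\bT^2\setminus N_k}w)$ and the initial data $x^k=\iota x$.
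\end{proof}

\end{document}
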